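\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\bR{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\Ef{\E^{\rightarrow}}
\def\Eb{\E^{\leftarrow}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Necessary and sufficient conditions for the stability of Dirichlet heat kernel estimates under non-local Feynman-Kac perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the Feynman-Kac transforms that preserve the two-sided Dirichlet heat kernel estimates of a stable-like process of index $\alpha$. No symmetry is assumed, and the additive functional may have any sign and size, and infinite variation. For $\alpha<1$, the estimates are preserved exactly when the jumps of the functional are bounded and one explicit boundary function is invariant, up to constants, under the semigroup and its adjoint. For $\alpha\ge1$ a third condition, which excludes a large drift, is needed. We also find the largest class of perturbations, defined by size and closed under scalar multiples, for which stability holds. It is given by two explicit integral conditions and is in general strictly larger than the Kato class.
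\end{abstract}

\section{Introduction}

Many jump processes have a transition density that is comparable, for small times, to the free stable heat kernel multiplied by a boundary factor in each variable. Killed and censored stable processes in $C^{1,1}$ open sets are the basic examples. Chen, Kim and Song \cite{CKS} proved that estimates of this form survive the transform
$$
T_tf(x)=\E_x\Big[\exp\Big(A^\mu_t+\sum_{s\le t}F(X_{s-},X_s)\Big)f(X_t)\Big]
$$
when $\mu$ and $F$ lie in certain Kato classes ${\bf K}_{\alpha,\gamma}$ and ${\bf J}_{\alpha,\gamma}$ and the boundary exponent satisfies $\gamma<\alpha\wedge d$. Our aim is to replace these sufficient conditions by necessary and sufficient ones, for every possible $\gamma$.

Kato class perturbations in the whole space were treated earlier in \cite{S,W}, and \cite{BHJ} gives sufficient conditions in terms of bridges. Later, Kim, Kim and Kuwae \cite{KKK} obtained a spectral criterion for symmetric processes whose heat kernel estimates are stable under comparable changes of the Dirichlet form. They assume that $F$ is bounded and symmetric, that the creation part is of extended Kato class, and that the killing part is of Dynkin class. Cho, Kim, Song and Vondra\v cek \cite{CKSV} and Cho and Song \cite{CS} factorized the Dirichlet heat kernel in terms of survival probabilities. Their perturbations are killing potentials that are locally of Kato class and may be critical at the boundary. For Green functions and non-negative local potentials, Frazier, Nazarov and Verbitsky \cite{FNV} showed that an $L^2$ bound can replace smallness in the Kato norm. Theorem \ref{t:1} below makes no a priori assumption on the sign or size of the perturbation.

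\subsection{Setup and main results}

We work in the setting of \cite{CKS}. Let $d\ge1$, $\alpha\in(0,2)$ and $\gamma\ge0$. Let $D\subset\bR^d$ be a non-empty Borel set and $\delta_D(x)={\rm dist}(x,D^c)$. If $D=\bR^d$ we take $\gamma=0$. Put
$$
q(t,x,y):=t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}},\qquad
\psi_\gamma(t,x,y):=\Big(1\wedge\frac{\delta_D(x)}{t^{1/\alpha}}\Big)^\gamma\Big(1\wedge\frac{\delta_D(y)}{t^{1/\alpha}}\Big)^\gamma ,
$$
with $0^0=1$. Let $X$ be a Hunt process on $D$, not necessarily symmetric, with lifetime $\zeta$ and semigroup $P_t$. We assume that it has a jointly continuous transition density $p_D$, that its jumps within $D$ have L\'evy system $(J(x,y)dy,t)$, and that
\begin{equation}\label{e:hk}
p_D(t,x,y)\asymp\psi_\gamma(t,x,y)q(t,x,y)\quad(t\le1),\qquad J(x,y)\asymp|x-y|^{-d-\alpha}
\end{equation}
on $D\times D$. Lemma \ref{l:geo} shows that \eqref{e:hk} forces $\gamma<\alpha$. We impose no other restriction on $\gamma$.

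A {\it perturbation} is a real additive functional $A$ of $X$ that is c\`adl\`ag on $[0,\zeta)$, with $A_0=0$ and $A_s-A_{s-}=F(X_{s-},X_s)$. Here $F$ is a real Borel function vanishing on the diagonal. Functions are taken to vanish at the cemetery. Since $P_t$ has a density, so does the Feynman-Kac semigroup, and we write, for $f\ge0$,
$$
T_tf(x):=\E_x[e^{A_t}f(X_t)]=\int_Dq_D(t,x,y)f(y)dy,\qquad \wh T_tf(y):=\int_Df(x)q_D(t,x,y)dx .
$$
We call $A$ {\it stable} if a version of $q_D$ satisfies $q_D\asymp\psi_\gamma q$ on $(0,T]\times D\times D$ for every $T>0$. Set
$$
\delta:=\delta_D\wedge1,\qquad h:=\delta^\gamma .
$$

\begin{thm}\label{t:1}
A perturbation $A$ is stable if and only if the following three conditions hold.
\begin{description}
\item{\rm(a)} $F$ is essentially bounded.
\item{\rm(b)} $T_th\asymp h$ and $\wh T_th\asymp h$ a.e., uniformly in $t\in(0,1]$.
\item{\rm(c)} There are $L\ge1$ and $c>0$ such that, for each $t\in(0,1]$ and a.e.\ $x$,
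$$
\int_{|y-x|\le Lt^{1/\alpha}}q_D(t,x,y)h(y)dy\ge ch(x),\qquad
\int_{|y-x|\le Lt^{1/\alpha}}q_D(t,y,x)h(y)dy\ge ch(x).
$$
\end{description}
If $\alpha<1$, then {\rm(a)} and {\rm(b)} alone are equivalent to stability. For every $\alpha\in[1,2)$ and $d\ge1$, there is an example in which {\rm(a)} and {\rm(b)} hold and $A$ is not stable.
\end{thm}

By the semigroup property, it is enough to check (b) and (c) for small $t$.

Our second result gives conditions on $\mu$ and $F$ themselves. A pair $(\mu,F)$ is {\it admissible} if the functional $A^{\mu,F}_t=A^{\mu^+}_t-A^{\mu^-}_t+\sum_{s\le t}F(X_{s-},X_s)$ is defined. This means that the sum converges absolutely for $t<\zeta$, and that $A^{\mu^\pm}$ are positive continuous additive functionals, finite on $[0,\zeta)$, with
$$
\E_x\int_0^\zeta f(s,X_s)dA^{\mu^\pm}_s=\int_0^\infty\!\!\int_Dp_D(s,x,z)f(s,z)\mu^\pm(dz)ds,\qquad x\in D,\ f\ge0 .
$$
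The pair is called stable if $A^{\mu,F}$ is. Define
$$
H_t:=(\delta\vee t^{1/\alpha})^\gamma,\qquad k_t(x,y):=\frac{q(t,x,y)}{H_t(x)H_t(y)},\qquad g_t:=\int_0^tk_s\,ds,
$$
and associate with $(\mu,F)$ the measure
$$
\nu(dz):=h(z)^2|\mu|(dz)+h(z)\Big(\int_D\frac{|F(z,w)|+|F(w,z)|}{|z-w|^{d+\alpha}}h(w)dw\Big)dz .
$$

\begin{defn}
We write $(\mu,F)\in{\bf B}$ if $F$ is essentially bounded and
\begin{equation}\label{e:B}
N_\nu:=\sup_{x\in D}\int_Dg_1(x,z)\nu(dz)<\infty .
\end{equation}
We write $(\mu,F)\in{\bf S}$ if in addition, with $0/0=0$,
\begin{equation}\label{e:S}
\eps_\nu(r):=\sup_{x\in D}\frac1{\nu(B(x,r))}\iint_{B(x,r)\times B(x,r)}g_{r^\alpha}(y,z)\nu(dy)\nu(dz)\to0\quad\hbox{as }r\to0 .
\end{equation}
\end{defn}

When $d>\alpha$, the kernel in \eqref{e:S} is comparable to $|y-z|^{\alpha-d}(\delta(y)\vee\delta(z)\vee|y-z|)^{-2\gamma}$. Condition \eqref{e:S} is a vanishing testing condition of the kind used for trace inequalities in \cite{KS,MV}.

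\begin{thm}\label{t:2}
Let $(\mu,F)$ be admissible.
\begin{description}
\item{\rm(i)} If $(\mu^+,F^+)\in{\bf S}$, then $(\mu,F)$ is stable if and only if $(\mu^-,F^-)\in{\bf B}$.
\item{\rm(ii)} $(\mu,F)\in{\bf S}$ if and only if $(\lambda|\mu|,\lambda|F|)$ is stable for every $\lambda>0$. In this case $(\mu,F)$ is stable.
\end{description}
\end{thm}

Thus every class of stable pairs that is closed under the maps $(\mu,F)\mapsto(\lambda|\mu|,\lambda|F|)$ is contained in ${\bf S}$. This applies to the class ${\bf K}_{\alpha,\gamma}\times{\bf J}_{\alpha,\gamma}$ of \cite[Theorem 1.3]{CKS}, and the inclusion is strict already for $D=\bR^d$. So Theorem \ref{t:2} is the optimal form of the two-sided estimate in that theorem. Unlike \cite{CKS}, we make no assertion about the continuity of $q_D$.

\subsection{Approach}

Under the hypotheses of Theorem \ref{t:1} the perturbation series need not converge, so the 3P inequalities of \cite{CKS} cannot be applied. We use a Doob transform to turn $e^{A}$ into a Markov measure on paths, and read the paths in both directions of time. The jump rates of the resulting processes blow up at the boundary. We control them by counting jumps into the interior. The lower bound for $q_D$ then comes from a single jump, and an iteration in the spirit of the classical growth lemmas turns it into the on-diagonal upper bound. The off-diagonal bound uses Meyer's decomposition, as in \cite{BGK}. For Theorem \ref{t:2} we show that, under \eqref{e:S}, only increasing sequences of scales contribute to the perturbation series in the small time limit.

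Section \ref{s:2} contains the path estimates. The criterion in Theorem \ref{t:1} is proved in Section \ref{s:3}, and Theorem \ref{t:2} in Section \ref{s:4}. Section \ref{s:5} gives the example for $\alpha\ge1$ and some applications. One of them treats Girsanov transforms under a condition on $F^2$ instead of $|F|$.

The letters $c$ and $C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Space integrals are over $D$. Unless stated otherwise, inequalities involving $q_D$ hold for each fixed time and almost everywhere in space.

\section{Path estimates}\label{s:2}

Put $h_t:=h/H_t\le1$. Then \eqref{e:hk} reads
$$
p_D(t,x,y)\asymp h_t(x)h_t(y)q(t,x,y)=h(x)h(y)k_t(x,y),\qquad t\le1 .
$$
Right continuity of the paths shows that $h>0$ on $D$, and that every ball centered in $D$ meets $D$ in a set of positive measure. We will often use the elementary bounds
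\begin{gather}
H_s\le H_t\le(t/s)^{\gamma/\alpha}H_s\quad(s\le t),\qquad H_t(y)\le(1+|x-y|t^{-1/\alpha})^\gamma H_t(x),\label{e:H}\\
k_t(x',z)\le C_Lk_t(x,z)\quad\hbox{if }|x-x'|\le Lt^{1/\alpha}.\label{e:shift}
\end{gather}

\begin{lemma}\label{l:geo}
There is $\kappa\in(0,1)$ such that, for all $x\in D$ and $r\le1$, the set
$$
\Gamma(x,r):=\{z\in D:\ \kappa r\le|z-x|\le r,\ h(z)\ge\kappa H_{r^\alpha}(x)\}
$$
has measure at least $\kappa r^d$. Moreover, $\gamma<\alpha$.
\end{lemma}

\pf The Chapman-Kolmogorov equation for $p_D(2t,x,x)$ gives $\int q(t,x,z)^2h_t(z)^2dz\ge ct^{-d/\alpha}$ for $t\le1/2$. For a small constant $\eps$, the sets $\{|z-x|<\eps t^{1/\alpha}\}$, $\{|z-x|>t^{1/\alpha}/\eps\}$ and $\{h_t<\eps\}$ together contribute at most half of this lower bound. Hence the rest of $D$ has measure at least $ct^{d/\alpha}/2$. Take $t=(\eps r)^\alpha$. On the remaining set, $h(z)\ge\eps H_t(z)\ge\eps^{1+\gamma}2^{-\gamma}H_{r^\alpha}(x)$ by \eqref{e:H}. This proves the first claim. Since $h_{r^\alpha}\ge2^{-\gamma}\kappa$ on $\Gamma(x,r)$, it also gives $P_t1\asymp h_t$ for $t\le1$.

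Suppose $\gamma>0$, so that $\inf_D\delta=0$. Let $N$ count the jumps in $(0,1]$ with $X_s\in\Gamma(X_{s-},1)$. By the L\'evy system, $\E_xN\asymp\int_0^1h_s(x)ds\le1$. The strong Markov property at the first such jump gives $\E_xN\le C\P_x(N\ge1)$. It also gives $\P_x(N\ge1)\le CP_11(x)$, because $P_11\ge c$ at the landing point. Therefore $\int_0^1H_s(x)^{-1}ds\le C$. Letting $\delta(x)\to0$ shows that $\gamma<\alpha$. \qed

From \eqref{e:H} and $\gamma<\alpha$ we obtain, for all $R,t>0$,
\begin{equation}\label{e:tail}
\int_{|w-z|\ge R}\frac{h(w)dw}{|z-w|^{d+\alpha}}\le CR^{-\alpha}H_{R^\alpha}(z),\qquad \int q(t,x,z)h(z)dz\le CH_t(x).
\end{equation}
Together with Lemma \ref{l:geo}, this yields, for $t\le1$,
\begin{equation}\label{e:free}
P_t1\asymp\wh P_t1\asymp h_t,\qquad P_th\asymp\wh P_th\asymp h,\qquad\int_{|y-x|\le t^{1/\alpha}}k_t(x,y)h(y)^2dy\ge c .
\end{equation}
In particular, $A=0$ satisfies (b) and (c).

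Let $A$ be a perturbation and $J^F:=e^FJ$. Let $q_D^\ell\le q_D$ be the kernel obtained by keeping only the paths with no jump larger than $\ell$. It also satisfies the Chapman-Kolmogorov equation. The L\'evy system and the strong Markov property at jump times give, for $f,g\ge0$ with $g$ vanishing on the diagonal,
\begin{equation}\label{e:levy}
\E_x\Big[e^{A_t}f(X_t)\sum_{s\le t}g(X_{s-},X_s)\Big]=\int_0^t\!\!\iint q_D(s,x,z)g(z,w)J^F(z,w)T_{t-s}f(w)\,dzdwds .
\end{equation}
Applied to the first jump larger than $\ell$, they give
\begin{equation}\label{e:meyer}
q_D(t,x,y)=q_D^\ell(t,x,y)+\int_0^t\!\!\iint_{|z-w|>\ell}q_D^\ell(s,x,z)J^F(z,w)q_D(t-s,w,y)\,dzdwds .
\end{equation}

For the rest of this section assume (a) and (b). Define a measure on paths indexed by $[0,1]$ by
\begin{equation}\label{e:Q}
\Q[\Phi]:=\int h(x)\,\E_x[\Phi\,e^{A_1}h(X_1)]\,dx .
\end{equation}
It has the Markov property because $A$ is additive. The distribution of $X_s$ is $\wh T_sh\,T_{1-s}h\,dx$. This is $\sigma$-finite, so conditional expectations make sense.

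Let $Y$ be either the {\it forward process} $Y_s=X_s$ or the {\it backward process} $Y_s=X_{(1-s)-}$. We give $Y$ its completed right continuous filtration, and write $\Q_\sigma$ for conditional expectation at a stopping time $\sigma$. By the L\'evy system, $Y$ has no fixed times of discontinuity. Put $q_Y(t,x,y)=q_D(t,x,y)$ in the forward case and $q_Y(t,x,y)=q_D(t,y,x)$ in the backward case, and define $q^\ell_Y$ likewise.

\begin{lemma}\label{l:Q}
{\rm(i)} Given $(Y_u)_{u\le s}$, the variable $Y_{s+t}$ has a density comparable to $q_Y(t,Y_s,z)h(z)/h(Y_s)$. On the event that no jump in $(s,s+t]$ exceeds $\ell$, the same holds with $q^\ell_Y$.

\noindent{\rm(ii)} The jump measure of $Y$ has a compensator comparable to $|Y_s-w|^{-d-\alpha}h(w)h(Y_s)^{-1}dw\,ds$. In particular, jumps larger than $\ell$ occur at rate at most $C\ell^{-\alpha}/h_{\ell^\alpha}(Y_s)$.
\end{lemma}

\pf Let $\phi_s=T_{1-s}h$ in the forward case and $\phi_s=\wh T_{1-s}h$ in the backward case, so that $\phi_s\asymp h$. The exact density in (i) is $q_Y(t,Y_s,z)\phi_{s+t}(z)/\phi_s(Y_s)$, and similarly with $q_Y^\ell$.

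For $a<b$ and $f_1,f_2\ge0$, put $u_s=\wh T_{s-a}(f_1\wh T_ah)$ and $v_s=T_{b-s}(f_2T_{1-b}h)$. Under the measure $f_1(X_a)f_2(X_b)\Q$, the variable $X_s$, $a<s<b$, has density $u_sv_s$. By \eqref{e:levy}, the sum $\sum_{a<s\le b}g(X_{s-},X_s)$ has integral
$$
\int_a^b\!\!\iint u_s(z)g(z,w)J^F(z,w)v_s(w)\,dzdwds .
$$
Take $f_2=1$ in the forward case and $f_1=1$ in the backward case, and use the Markov property at time $a$ or $b$ respectively. It follows that $Y$ jumps from $z$ to $w$ at time $s$ with intensity $J^F(z,w)\phi_s(w)/\phi_s(z)$ or $J^F(w,z)\phi_s(w)/\phi_s(z)$ respectively. Now use (a) and \eqref{e:tail}. \qed

The next lemma is the only place where (c) is used in proving stability. Let $Y_t^*:=\sup_{s\le t}|Y_s-Y_0|$ and $\eta:=\frac12(1\wedge(\alpha-\gamma))$.

\begin{lemma}\label{l:exit}
Assume in addition that {\rm(c)} holds or that $\alpha<1$. There is $C_1$ such that, for $t\le1/8$, $r=t^{1/\alpha}$, $R,\ell>0$ and $n\ge1$,
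\begin{gather}
\Q_0(Y_t^*>R)\le C_1(r/R)^\eta,\label{e:x1}\\
\Q_0\big(Y^*_t>2n\ell,\hbox{ and no jump in $(0,t]$ exceeds }\ell\big)\le\big(C_1(r/\ell)^\eta\big)^n,\label{e:x2}\\
\int_0^t(T_s1+\wh T_s1)\,ds\le C_1t\,h_t .\label{e:x3}
\end{gather}
\end{lemma}

\pf For a stopping time $\sigma\le1/2$, let $\tau_R=\tau_R(\sigma):=\inf\{s>\sigma:|Y_s-Y_\sigma|>R\}$. If $\alpha<1$, set $L=1$.

{\it Step 1.} We claim that, for $Lr\le\ell\le R$,
\begin{equation}\label{e:s1}
\Q_\sigma(\tau_R\le\sigma+t)\le\frac{C\ell}R+\frac C{\ell^\alpha}\,\Q_\sigma\Big[\int_\sigma^{\tau_R\wedge(\sigma+t)}\frac{ds}{h_{\ell^\alpha}(Y_s)}\Big].
\end{equation}

Suppose first that $\alpha\ge1$, so that (c) holds. By Lemma \ref{l:Q}(i),
\begin{equation}\label{e:stay}
\Q_\tau(|Y_{\tau+u}-Y_\tau|\le\ell)\ge c,\qquad u\le t,
\end{equation}
for every stopping time $\tau\le5/8$. To pass from deterministic times to $\tau$, approximate it strictly from the right and use that the ball is closed.

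The last term in \eqref{e:s1} bounds the probability of a jump larger than $\ell$ in $(\sigma,\tau_R\wedge(\sigma+t)]$. Let $E$ be the event that there is no such jump and $\tau_R\le\sigma+t$. For integers $1\le i\le R/(4\ell)$, the event $E$ is contained in
$$
E_i:=\{\tau_{4i\ell}\le\sigma+t,\ \ 4i\ell\le|Y_{\tau_{4i\ell}}-Y_\sigma|\le(4i+1)\ell\},
$$
which is determined at time $\tau_{4i\ell}$. By \eqref{e:stay}, the expected time in $[\sigma,\sigma+2t]$ during which $(4i-1)\ell\le|Y_s-Y_\sigma|\le(4i+2)\ell$ is at least $ct\,\Q_\sigma(E_i)$. These shells are disjoint, so $\lfloor R/(4\ell)\rfloor\, ct\,\Q_\sigma(E)\le2t$. This gives \eqref{e:s1}.

Suppose now that $\alpha<1$. By \eqref{e:hk}, the increments $\Delta_iX$ along a dyadic partition of $[0,1]$ satisfy
$$
\E_x\Big[\sum_i|\Delta_iX|{\bf 1}_{\{|\Delta_iX|\le\eps\}};\,1<\zeta\Big]\le C\eps^{1-\alpha},
$$
uniformly in the mesh. On a dyadic interval, the upper limit of the sum of the remaining $|\Delta_iX|$ is at most the sum of the jump sizes. Apply Fatou's lemma and let $\eps\to0$. We get $|X_b-X_a|\le\sum_{a<s\le b}|X_s-X_{s-}|$ for all $a<b\le1$, a.s.\ on $\{1<\zeta\}$. The same then holds for $Y$. So on $\{\tau_R\le\sigma+t\}$ we have $\sum_{\sigma<s\le\tau_R}(1\wedge\ell^{-1}|Y_s-Y_{s-}|)\ge1$. By Lemma \ref{l:Q}(ii), this sum is compensated at a rate at most
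$$
\frac C\ell\int_0^\ell\frac{u^{-\alpha}du}{h_{u^\alpha}(Y_s)}\le\frac{C\ell^{-\alpha}}{h_{\ell^\alpha}(Y_s)} .
$$
Again \eqref{e:s1} follows.

{\it Step 2.} We claim that, for $\sigma\le1/4$,
\begin{equation}\label{e:s2}
\Q_\sigma\Big[\int_\sigma^{\sigma+t}\frac{ds}{h_t(Y_s)}\Big]\le Ct .
\end{equation}
We may assume $\gamma>0$. If $\delta(Y_\sigma)\ge2R$, the integrand in \eqref{e:s1} equals 1. The choice $\ell=L\sqrt{rR}$ then gives, for any $\sigma\le1/2$,
\begin{equation}\label{e:int}
\Q_\sigma(\tau_R\le\sigma+t)\le C(r/R)^\eta\quad\hbox{on }\{\delta(Y_\sigma)\ge2R\}.
\end{equation}
(For $R<L^2r$ this is trivial.)

Let $\sigma_1<\sigma_2<\cdots$ be the times $s>\sigma$ at which $Y_s\in\Gamma(Y_{s-},r)$. By Lemmas \ref{l:geo} and \ref{l:Q}, they occur at rate at least $c/(t\,h_t(Y_s))$. It is therefore enough to bound their expected number up to time $\sigma+t$. Take $R=\frac12(\kappa\wedge\kappa^{1/\gamma})r/2$. Then $\delta(Y_{\sigma_i})\ge2R$. Also $\sigma_{i+1}\ge\tau_R(\sigma_i)$, since these jumps are larger than $2R$. Apply \eqref{e:int} at $\sigma_i$ with $\eps t$ in place of $t$, for a small constant $\eps$. It gives $\Q_{\sigma_i}(\sigma_{i+1}>\sigma_i+\eps t)\ge1/2$ on $\{\sigma_i\le\sigma+t\}$. Hence
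$$
\sum_i\Q_\sigma(\sigma_i\le\sigma+t)\le2\sum_i\Q_\sigma(\sigma_i\le\sigma+t,\ \sigma_{i+1}>\sigma_i+\eps t)\le2(1+1/\eps),
$$
which proves \eqref{e:s2}.

{\it Step 3.} For $\ell\ge r$ we have $1/h_{\ell^\alpha}\le(\ell/r)^\gamma/h_t$. So by \eqref{e:s2} the last term of \eqref{e:s1} is at most $C(r/\ell)^{\alpha-\gamma}$. Taking $\ell=L\sqrt{rR}$ again,
$$
\Q_\sigma(\tau_R\le\sigma+t)\le C_1(r/R)^\eta,\qquad\sigma\le1/4 .
$$
This contains \eqref{e:x1}. If no jump exceeds $\ell$, each exit from a ball of radius $\ell$ moves $Y$ by at most $2\ell$. Applying the last bound at $n$ successive exits, we get
\begin{equation}\label{e:s3}
\Q_0\big(\tau_{2n\ell}(0)\le t,\hbox{ and no jump up to that time exceeds }\ell\big)\le\big(C_1(r/\ell)^\eta\big)^n .
\end{equation}
This implies \eqref{e:x2}.

{\it Step 4.} By Lemma \ref{l:Q}(i), applied in both directions, \eqref{e:x3} follows from
\begin{equation}\label{e:s4}
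\Q_0\Big[\int_0^t\frac{ds}{h(Y_s)}\Big]\le\frac{Ct}{H_t(Y_0)} .
\end{equation}
Since $1/h\le r^{-\gamma}/h_t$, this follows from \eqref{e:s2} on $\{\delta(Y_0)<2r\}$. Now work on $\{2R\le\delta(Y_0)<4R\}$, where $R=2^ir$ and $i\ge0$. Fix $n\ge\alpha/\eta$ and let $\ell=R/(2n)$. Before $\tau_R=\tau_R(0)$ we have $\delta(Y_s)\ge R$, so jumps larger than $\ell$ have rate at most $C\ell^{-\alpha}$. With \eqref{e:s3} this gives $\Q_0(\tau_R\le t)\le C(r/R)^\alpha$. Using \eqref{e:s2} at $\tau_R$, we bound the left side of \eqref{e:s4} by
$tR^{-\gamma}+C(r/R)^\alpha\,tr^{-\gamma}\le CtR^{-\gamma}$. \qed

\section{Heat kernel estimates}\label{s:3}

In the next three lemmas we assume (a), (b), and either (c) or $\alpha<1$. We continue to write $r=t^{1/\alpha}$.

\begin{lemma}\label{l:low}
There is $t_1\in(0,1/8]$ such that $q_D(t,x,y)\ge c\,p_D(t,x,y)$ for $t\le t_1$.
\end{lemma}

\pf By \eqref{e:x1} there is $N\ge1$ with $\Q_0(Y_t^*\le Nr)\ge1/2$. On this event no jump in $(0,t]$ exceeds $\ell:=2Nr$. Since $h(z)\le CH_t(x)$ for $|z-x|\le Nr$, Lemma \ref{l:Q}(i) gives
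$$
\int_{|z-x|\le Nr}q_Y^\ell(s,x,z)dz\ge c\,h_t(x),\qquad s\le t,
$$
in both directions. If $|x-y|>4Nr$, restrict the integral in \eqref{e:meyer} to $|z-x|\le Nr$ and $|w-y|\le Nr$. There $\ell<|z-w|\le2|x-y|$, and so $q_D(t,x,y)\ge ct\,h_t(x)h_t(y)|x-y|^{-d-\alpha}$.

If $|x-y|\le4Nr$, let $r'=9Nr/\kappa$, which is at most 1 for small $t$. Points $z\in\Gamma(x,r')$ have $h_t(z)\ge c$, and their distances to $x$ and $y$ lie between $5Nr$ and $Cr$. By the first case,
$$
q_D(t,x,y)\ge\int_{\Gamma(x,r')}q_D(t/2,x,z)q_D(t/2,z,y)dz\ge cr^{-d}h_t(x)h_t(y).
$$
\qed

\begin{lemma}\label{l:diag}
For $t\le t_1/3$, we have $T_t1+\wh T_t1\le Ch_t$ and $q_D(t,x,y)\le Cr^{-d}h_t(x)h_t(y)$.
\end{lemma}

\pf Lemma \ref{l:low} and \eqref{e:hk} give $P_t\le Ct^{-1}\int_t^{2t}T_u\,du$ as kernels. So by \eqref{e:x3},
\begin{equation}\label{e:mix}
T_sP_t1+P_tT_s1\le Ch_t,\qquad s\le t .
\end{equation}
Together with \eqref{e:free} and Lemma \ref{l:low}, this shows that $T_sh_t\asymp P_sh_t\asymp h_t$ for $s\le t$. The same holds for the adjoints. We claim that, for $f\ge0$ and a constant $\Lambda$,
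\begin{equation}\label{e:claim}
P_tT_sf\le\Lambda h_t\ \hbox{ for all }s\le t\quad\Longrightarrow\quad T_tf\le C\Lambda h_t .
\end{equation}
By monotone convergence we may assume that $f/h_t$ is bounded. Then $M(s):=\|T_sf/T_sh_t\|_\infty$ is bounded on $(0,t]$. Let $s+u\le t$ and $v:=M(s)T_sh_t-T_sf\ge0$. With $a=(d+2\gamma)/\alpha$ we have $P_u\le C(t/u)^aP_t$. Hence, for some $c_1\in(0,1)$,
$$
M(s)T_{s+u}h_t-T_{s+u}f=T_uv\ge cP_uv\ge\big(c_1M(s)-C(t/u)^a\Lambda\big)T_{s+u}h_t .
$$
That is, $M(s+u)\le(1-c_1)M(s)+C(t/u)^a\Lambda$. Choose $\theta\in(0,1)$ with $(1-c_1)\theta^{-a}<1$, and iterate along the times $\theta^nt$. This gives
$$
M(t)\le C\Lambda(1-\theta)^{-a}\sum_{n\ge0}(1-c_1)^n\theta^{-an},
$$
and \eqref{e:claim} follows.

Taking $f=1$ and using \eqref{e:mix}, we get $T_t1\le Ch_t$. The adjoint is treated in the same way. For general $f\ge0$,
$$
P_tT_sf\le Cr^{-d}h_t\int h_t\,T_sf\,dz=Cr^{-d}h_t\int f\,\wh T_sh_t\,dz\le Cr^{-d}h_t\int fh_t\,dz .
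$$
Now \eqref{e:claim} gives the bound on $q_D$. \qed

\begin{lemma}\label{l:up}
For $t\le t_1/3$, we have $q_D(t,x,y)\le Cp_D(t,x,y)$.
\end{lemma}

\pf Fix an integer $n\ge(d+\alpha+\gamma)/\eta$. Let $R\le|x-y|<2R$ with $R=2^ir$, and put $\ell=R/(5n)$. By Lemma \ref{l:diag} we may assume that $i$ is so large that $\ell\ge r$ and $\theta:=C_1(r/\ell)^\eta\le1/2$. By the same lemma and \eqref{e:H}, the integral in \eqref{e:meyer} is at most
$$
C\ell^{-d-\alpha}\int_0^th_s(x)h_{t-s}(y)ds\le CtR^{-d-\alpha}h_t(x)h_t(y).
$$
Next write $q_D^\ell(t,x,y)=\int q_D^\ell(t/2,x,z)q_D^\ell(t/2,z,y)dz$. Every $z$ satisfies $|z-x|>2n\ell$ or $|z-y|>2n\ell$. In the first region we use
$$
q_D^\ell(t/2,z,y)\le Cr^{-d}h_t(y)h_t(z)\le Cr^{-d}h_t(y)\frac{h(z)}{H_t(x)}\Big(1+\frac{|z-x|}r\Big)^\gamma .
$$
By Lemma \ref{l:Q}(i) and \eqref{e:x2}, $\int_{|z-x|>2j\ell}q_D^\ell(t/2,x,z)h(z)dz\le C\theta^jh(x)$. So this region contributes at most
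$$
Cr^{-d}h_t(x)h_t(y)\sum_{j\ge n}(j\ell/r)^\gamma\theta^j\le Cr^{-d}h_t(x)h_t(y)(r/\ell)^{\eta n-\gamma}\le CtR^{-d-\alpha}h_t(x)h_t(y).
$$
The second region is handled in the same way with the backward process. \qed

\noindent{\bf Proof of Theorem \ref{t:1}.}
{\it Sufficiency.} Lemmas \ref{l:low} and \ref{l:up} and the semigroup property give $q_D\asymp p_D$ a.e.\ for $t\le T$. The estimate \eqref{e:hk} also extends to $t\le T$, because $p_D(t/n,\cdot,\cdot)\asymp p_D(1/n,\cdot,\cdot)$ for a fixed integer $n\ge T$ and $1\le t\le T$.

It remains to remove the exceptional set of starting points. Let $x\in D$, let $f\ge0$ be bounded, and let $({\cal F}_s)$ be the filtration of $X$. Since $X_s$ has a density, for $0<s\le t/2$ we have
$$
\E_x[e^{A_t}f(X_t)\mid{\cal F}_s]=e^{A_s}T_{t-s}f(X_s)\asymp e^{A_s}P_tf(X_s)\qquad\P_x\hbox{-a.s.}
$$
The right side tends to $P_tf(x)$ as $s\downarrow0$. Apply reverse martingale convergence and the zero-one law, first to truncations of $e^{A_t}f(X_t)$ to obtain its integrability, and then to the variable itself. We get $T_tf(x)\asymp P_tf(x)$. Thus $A$ is stable.

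{\it Necessity.} If $A$ is stable, then (b) and (c) follow from \eqref{e:free}. For (a), fix $x\in D$. Let $g\ge0$ be continuous on $\bR^d\times\bR^d$, with compact support disjoint from the diagonal. On $\{1<\zeta\}$,
$$
S_n:=\sum_{i=1}^ng(X_{(i-1)/n},X_{i/n})\to S:=\sum_{s\le1}g(X_{s-},X_s).
$$
We have $T_s1\le C$ for $s\le 1$ and $\int g(z,w)q_D(1/n,z,w)dw\le C_g/n$. So $S_n$ is bounded in $L^2$ of the finite measure $e^{A_1}h(X_1)\P_x$, and its integrals converge. The same is true with $A=0$. By stability and the Markov property, $\E_x[e^{A_1}h(X_1)S_n]\asymp\E_x[h(X_1)S_n]$, with constants independent of $n$ and $g$. Passing to the limit and using \eqref{e:levy}, we obtain
$$
\iint u(z)h(w)g(z,w)J^F(z,w)dzdw\asymp\iint u(z)h(w)g(z,w)J(z,w)dzdw<\infty,
$$
where $u(z)=\int_0^1p_D(s,x,z)ds>0$. Since $g$ is arbitrary, $e^F\asymp1$ a.e.

The example for $\alpha\ge1$ is Proposition \ref{p:drift} below. \qed

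\section{The optimal class}\label{s:4}

From now on $\Q$ is the measure \eqref{e:Q} for the zero perturbation. We write $\Ef$ and $\Eb$ for its conditional expectations given $X_0$ and $X_1$ respectively. By \eqref{e:free}, for any perturbation $A$, $t\le1$ and $f\ge0$,
\begin{equation}\label{e:dict}
\Ef[e^{A_t}f(X_t)]\asymp\frac{T_t(fh)}h(X_0),\qquad \Eb[e^{A_1-A_{1-t}}f(X_{1-t})]\asymp\frac{\wh T_t(fh)}h(X_1).
\end{equation}
In this section $\|\cdot\|$ is the supremum norm on $D$, and $L\ge1$ is a free parameter.

\begin{lemma}\label{l:spec}
Suppose that $\nu$ satisfies \eqref{e:B} and \eqref{e:S}, and let $G_tf(x):=\int g_t(x,z)f(z)\nu(dz)$. For every $\lambda>0$ there is $t\in(0,1]$ such that $\sum_n\lambda^n\|G_t^n1\|<\infty$.
\end{lemma}

\pf The sequence $\|G_t^n1\|$ is submultiplicative. So it is enough to prove that
\begin{equation}\label{e:fact}
\limsup_{t\to0}\|G_t^n1\|\le(CN_\nu)^n/n!,\qquad n\ge1 .
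\end{equation}
Fix $L$ and let $4L^2t^{1/\alpha}\le1$. With $z_0=x$,
$$
G_t^n1(x)=\int_{(0,t]^n}\int_{D^n}\prod_{i=1}^nk_{s_i}(z_{i-1},z_i)\,\nu(dz_i)ds_i .
$$
Put $r_i=s_i^{1/\alpha}$ and split the domain into three parts. In the first two we integrate from the last variable to the first, and bound every step not mentioned by $N_\nu$.

(1) {\it For some $i$, $|z_i-z_{i-1}|>Lr_i$.} If $|y-z|>Ls^{1/\alpha}$, then $k_s(y,z)\le L^{2\gamma-\alpha}k_{L^\alpha s}(y,z)$. So this part is at most $nN_\nu^nL^{2\gamma-2\alpha}$.

(2) {\it All $|z_i-z_{i-1}|\le Lr_i$, and $r_{i+1}\le2Lr_i$ for some $i$.} Then $z_i,z_{i+1}\in B:=B(z_{i-1},4L^2r_i)$. By \eqref{e:shift}, $k_{s_i}(z_{i-1},\cdot)$ is constant on $B$ up to a factor $C_L$. So the integral over $z_i$, $z_{i+1}$ and $s_{i+1}$ is at most
$$
C_L\,\eps_\nu(4L^2r_i)\int_Bk_{s_i}(z_{i-1},z)\nu(dz).
$$
After integration in $s_i$, we see that this part tends to zero as $t\to0$, uniformly in $x$.

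(3) {\it All $|z_i-z_{i-1}|\le Lr_i$ and all $r_{i+1}>2Lr_i$.} Then $|z_{i-1}-x|\le L\sum_{j<i}r_j\le r_i$. So $k_{s_i}(z_{i-1},z_i)\le Ck_{s_i}(x,z_i)$, with $C$ independent of $L$. Since $s_1<\dots<s_n$, this part is at most $(CN_\nu)^n/n!$.

Letting $t\to0$ and then $L\to\infty$ proves \eqref{e:fact}. \qed

Let $(\mu,F)$ be a non-negative admissible pair and $A=A^{\mu,F}$. Put
$$
K(dz,dw):=\mu(dz)\epsilon_z(dw)+F(z,w)J(z,w)dzdw,\qquad \Pi(dz,dw):=h(z)h(w)K(dz,dw),
$$
where $\epsilon_z$ is the unit mass at $z$. The marginals $\nu_1,\nu_2$ of $\Pi$ satisfy $\nu_1+\nu_2\asymp\nu$. As in \cite{CKS}, we use the terms
$$
I_n(t):=\int_{0<u_1<\dots<u_n\le t}dA_{u_1}\cdots dA_{u_n}
$$
of the Stieltjes exponential. They satisfy $\sum_{n\ge0}\lambda^nI_n(t)\le e^{\lambda A_t}$, with equality if $F=0$. By the Markov property and the L\'evy system, $f\mapsto\E_x[I_n(t)f(X_t)]$ has the kernel $p^n$ given by $p^0=p_D$ and
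$$
p^n(t,x,y)=\int_0^t\!\!\iint p_D(s,x,z)\,p^{n-1}(t-s,w,y)K(dz,dw)ds .
$$
Let $U_tf(x):=\iint g_t(x,z)f(w)\Pi(dz,dw)$. Expanding the recursion and using \eqref{e:hk} and \eqref{e:free}, we get
\begin{equation}\label{e:mom}
c^{n+1}\,U_{t/n}^n1(x)\le\frac1{h(x)}\int p^n(t,x,y)h(y)dy\le C^{n+1}\,U_t^n1(x),\qquad t\le1,\ n\ge1 .
\end{equation}
The same holds for $p^n(t,y,x)$, with $\Pi$ replaced by its transpose. In particular,
\begin{equation}\label{e:mean}
\Ef A_1\asymp\int g_1(X_0,z)\nu_1(dz),\qquad \Eb A_1\asymp\int g_1(X_1,z)\nu_2(dz).
\end{equation}
The functions $U_t^n1$ are lower semicontinuous by Fatou's lemma, so an a.e.\ upper bound for them holds everywhere. Hence \eqref{e:B} holds if and only if $\Ef A_1$ and $\Eb A_1$ are bounded.

\begin{prop}\label{p:exp}
Let $(\mu,F)$ be non-negative and admissible, with $F$ bounded. Then $(\mu,F)\in{\bf S}$ if and only if $\Ef e^{\lambda A_1}$ and $\Eb e^{\lambda A_1}$ are bounded for every $\lambda>0$.
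\end{prop}

\pf Suppose $(\mu,F)\in{\bf S}$. Write $\nu=h^2(\mu+V\,dz)$ and let $W_t:=A^\mu_t+\int_0^tV(X_s)ds$. For this functional $U_t=G_t$. By \eqref{e:mom} and Lemma \ref{l:spec}, the semigroup of $\lambda W$ and its adjoint map $h$ below $C_\lambda h$ for small times, and hence for all times up to 1. By \eqref{e:dict}, $\Ef e^{\lambda W_1}$ and $\Eb e^{\lambda W_1}$ are bounded for every $\lambda$.

Let $S=\sum_{s\le1}F(X_{s-},X_s)$. By Lemma \ref{l:Q}(ii), in either direction of time, the total compensator of $\sum(e^{2\lambda F}-1)$ is at most $C_\lambda W_1$. The corresponding exponential supermartingale gives $\Q_0[e^{2\lambda S-C_\lambda W_1}]\le1$. By the Cauchy-Schwarz inequality, $\Q_0[e^{\lambda S}]\le\Q_0[e^{C_\lambda W_1}]^{1/2}$. Since $A_1\le W_1+S$, all exponential moments of $A_1$ are bounded.

Conversely, suppose that they are bounded. Then \eqref{e:B} holds by \eqref{e:mean}. By \eqref{e:mom}, $(c\lambda)^n\|U^n_{1/n}1\|\le C_\lambda$ for all $n$ and $\lambda$. Given $\eps>0$, we choose first $\lambda$ and then an even $n$ so large that
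\begin{equation}\label{e:small}
\|U_t^n1\|\le\eps^n,\qquad t\le1/n .
\end{equation}
For a measure $\Lambda$ on $D\times D$ and $s\le1$, the Chapman-Kolmogorov equation gives
$$
{\cal E}_s(\Lambda):=\iint k_s(z,z')\Lambda(dz,dw)\Lambda(dz',dw')\asymp\int\Big(\int k_{s/2}(x,z)\Lambda(dz,dw)\Big)^2h(x)^2dx .
$$
Therefore
\begin{equation}\label{e:sub}
{\cal E}_s(\Lambda+\Lambda')\le C\big({\cal E}_s(\Lambda)+{\cal E}_s(\Lambda')\big).
\end{equation}
Let $B$ be a ball and $E=B\times D$. Then $\Pi(E)=\nu_1(B)<\infty$ by \eqref{e:B}. Split $\Pi|_E=\Lambda_s+\Lambda_s'$, where $\Lambda_s$ is the part on $\{|z-w|\le Ls^{1/\alpha}\}$.

{\it Short jumps.} The kernel
$$
{\cal G}\big((z,w),(z',w')\big):=\int_0^tk_s(z,z'){\bf 1}_{\{|z-w|\vee|z'-w'|\le Ls^{1/\alpha}\}}ds
$$
is symmetric, and it is at most $C_Lg_t(w,z')$ by \eqref{e:shift}. By Schur's test it defines a bounded self-adjoint operator on $L^2(\Pi)$. By \eqref{e:small}, ${\cal G}^n1\le(C_L\eps)^n$. Since $n$ is even, Jensen's inequality for the spectral measure of ${\bf 1}_E$ gives
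$$
\int_0^t{\cal E}_s(\Lambda_s)ds=\langle{\cal G}{\bf 1}_E,{\bf 1}_E\rangle\le C_L\eps\,\nu_1(B).
$$

{\it Long jumps.} Since $F$ is bounded, \eqref{e:H} and \eqref{e:tail} give, for $\ell\ge s^{1/\alpha}$,
$$
\iint_{|z'-w'|\ge\ell}k_s(z,z')\Pi(dz',dw')\le C\ell^{-\alpha}\int k_s(z,z')h(z')H_{\ell^\alpha}(z')dz'\le C\ell^{\gamma-\alpha}s^{-\gamma/\alpha}.
$$
In ${\cal E}_s(\Lambda'_s)$ we may assume $|z'-w'|\ge|z-w|$, at the cost of a factor 2. Hence
$$
\int_0^t{\cal E}_s(\Lambda'_s)ds\le C\int_E|z-w|^{\gamma-\alpha}\int_0^{(|z-w|/L)^\alpha}s^{-\gamma/\alpha}ds\,\Pi(dz,dw)\le CL^{\gamma-\alpha}\nu_1(B).
$$

By \eqref{e:sub}, for $t\le1/n$,
$$
\iint_{B\times B}g_t\,d\nu_1d\nu_1\le(C_L\eps+CL^{\gamma-\alpha})\,\nu_1(B).
$$
The factor on the right can be made arbitrarily small by choosing first $L$ and then $\eps$. Transposing $\Pi$ gives the same bound for $\nu_2$. One more application of \eqref{e:sub} proves \eqref{e:S}. \qed

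\noindent{\bf Proof of Theorem \ref{t:2}.}
(i) Let $A^\pm=A^{\mu^\pm,F^\pm}$ and $A=A^+-A^-$. By Proposition \ref{p:exp} and \eqref{e:dict}, the upper bounds in (b) hold.

Suppose $(\mu^-,F^-)\in{\bf B}$. Then $F$ is bounded and $\Ef A_1^-\le C$. By \eqref{e:free} and Markov's inequality, there is a constant $M$ such that the event $\{|X_t-X_0|\le t^{1/\alpha},\ A_1^-\le M\}$ has $\Ef$-probability at least $c$. On this event $e^{A_t}\ge e^{-M}$. The same argument applies to $\Eb$. This proves (c), and hence the lower bounds in (b). By Theorem \ref{t:1}, $A$ is stable.

Suppose conversely that $A$ is stable. Then $F$ is bounded. By (b), Proposition \ref{p:exp} and the Cauchy-Schwarz inequality, the semigroup of $-A^-$ and its adjoint map $h$ above $ch$ for $t\le1$. Let $Z_s=A_s^-$ in the forward case and $Z_s=A_1^--A^-_{1-s}$ in the backward case. By the Markov property, the conditional expectation of $e^{-(Z_1-Z_s)}$ given $(Y_u)_{u\le s}$ is at least $c$. With $\Delta_i=Z_{i/n}-Z_{(i-1)/n}$, we have
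$$
1\ge1-e^{-Z_1}=\sum_{i=1}^n(1-e^{-\Delta_i})e^{-(Z_1-Z_{i/n})},\qquad\hbox{so}\qquad\Q_0\Big[\sum_i(1-e^{-\Delta_i})\Big]\le C .
$$
Almost surely $\max_i\Delta_i\le\|F\|_\infty+1$ for large $n$, and then the last sum is at least $cZ_1$. By Fatou's lemma, $\Ef A_1^-$ and $\Eb A_1^-$ are bounded. By \eqref{e:mean}, $(\mu^-,F^-)\in{\bf B}$.

(ii) If $(\mu,F)\in{\bf S}$, then $(\lambda|\mu|,\lambda|F|)\in{\bf S}$, and this pair is stable by (i). The converse follows from Theorem \ref{t:1}, \eqref{e:dict} and Proposition \ref{p:exp}. Finally, $A^\pm\le A^{|\mu|,|F|}$. So Proposition \ref{p:exp} shows that both pairs $(\mu^\pm,F^\pm)$ are in ${\bf S}$, and $(\mu,F)$ is stable by (i). \qed

\section{Applications}\label{s:5}

\subsection{The role of condition (c)}

When $\alpha\ge1$, a bounded weight on small jumps can create an unbounded drift that (b) does not detect. The following example is not symmetric. We do not decide here whether (c) can be dropped when both $X$ and $F$ are symmetric.

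\begin{prop}\label{p:drift}
Let $X$ be the isotropic $\alpha$-stable process on $\bR^d$, where $d\ge1$ and $1\le\alpha<2$. Put
$$
\chi(z,\ell):=\big(1\wedge(\ell|z|-1)^+\big){\bf 1}_{\{\ell<1\}},\qquad e^{F(z,w)}:=1+\tfrac12\,{\rm sgn}(w_1-z_1)\,\chi(z,|w-z|).
$$
Then $(0,F)$ is admissible and satisfies {\rm(a)} and {\rm(b)}, but it is not stable.
\end{prop}

\pf Here $h=1$ and $F$ is bounded. On bounded sets $F$ vanishes near the diagonal, so the pair is admissible. By time reversal, $\wh T_t$ is the semigroup for $\wh F(z,w):=F(w,z)$. For $G\in\{F,\wh F\}$ put
$$
v(z):=\int(e^{G(z,w)}-1)J(z,w)dw,\qquad b(z):=\int(w-z)(e^{G(z,w)}-1)J(z,w)dw .
$$
For $G=F$ we have $v=0$ by symmetry. For $G=\wh F$ the function $v$ is bounded, because $|\chi(w,\ell)-\chi(z,\ell)|\le\ell^2$ when $|w-z|=\ell$. In both cases $|b(z)|\le C(1+|z|)$, because $\chi(z,\ell)\le\ell|z|$.

The process $Z_t=\exp\big(\sum_{s\le t}G(X_{s-},X_s)-\int_0^tv(X_s)ds\big)$, stopped at the exit time $\tau_n$ from $B(0,n)$, is a martingale. By Girsanov's theorem, under the transformed measure and up to $\tau_n$,
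\begin{equation}\label{e:gir}
X_t=x+\int_0^tb(X_s)ds+M_t+N_t .
\end{equation}
Here $M$ is a martingale with $\langle M\rangle_t\le Ct$, and $N$ is the compound Poisson process of jumps of size at least 1, whose law is unchanged. By Gronwall's inequality, the transformed probability of $\{\tau_n\le t\}$ tends to zero. So $Z$ is a martingale. It follows that $T_t1=1$ and $\wh T_t1\asymp1$ for $t\le1$.

Now take $G=F$, so that $q_D$ is the transition density of the process \eqref{e:gir}. The first coordinate $b_1$ is non-negative. It tends to infinity as $|z|\to\infty$, since $\int_{|u|<1}|u_1||u|^{-d-\alpha}du=\infty$. Start from $x=(m,0,\dots,0)$. The variables $\xi=\sup_{s\le1}|M_s+N_s|$ are tight in $m$, and $|X_s|\ge m-\xi$ for $s\le1$. Hence $|X_1-x|\ge\inf_{|z|\ge m-\xi}b_1(z)-\xi\to\infty$ in probability as $m\to\infty$. So (c) fails. \qed

When $\alpha<1$ and $D$ is bounded, an estimate at a single time decides stability.

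\begin{thm}
Let $\alpha<1$ and let $D$ be bounded. A perturbation is stable if and only if $F$ is essentially bounded and $q_D(t_0,x,y)\asymp h(x)h(y)$ for one $t_0>0$.
\end{thm}

\pf Only sufficiency needs proof. Let $a(t)=\int h\,T_th\,dx\in(0,\infty]$. Then
$$
T_th\asymp T_tT_{t_0}h=T_{t_0}T_th\asymp a(t)h
$$
uniformly in $t$, and likewise $\wh T_th\asymp a(t)h$. So $a(s+t)\asymp a(s)a(t)$. Since $a(nt_0)<\infty$ for all $n$, the function $a$ is finite. Choose a set $E\subset(0,3)$ of measure greater than 2 on which $|\log a|$ is bounded. For each $t\le1$ there is $s$ with $s,s+t\in E$. Thus $a(t)\asymp1$, which gives (b). \qed

\subsection{Functionals of infinite variation and Girsanov transforms}

The next condition allows cancellation in $A$, and involves neither the boundary nor the adjoint.

\begin{thm}\label{t:osc}
Let $A$ be a perturbation with bounded $F$. If $\sup_x\E_x[|A_t|\wedge1;\,t<\zeta]\le Ct^\theta$ for some $\theta>0$ and all $t\le1$, then $A$ is stable.
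\end{thm}

\pf Let $s\le1/2$ and $L\ge1$. With $x=X_0$ and $y=X_1$, \eqref{e:tail} and \eqref{e:free} give
\begin{align*}
\Ef[|A_{2s}-A_s|\wedge1]&\le\frac C{h(x)}\int p_D(s,x,z)\,\E_z[(|A_s|\wedge1)h(X_s)]dz\le C(L^\gamma s^\theta+L^{\gamma-\alpha}),\\
\Eb[|A_{1-s}-A_{1-2s}|\wedge1]&\le\frac C{h(y)}\int h(z)\,\E_z[(|A_s|\wedge1)p_D(s,X_s,y)]dz\le C(L^{d+\gamma}s^\theta+L^{\gamma-\alpha}).
\end{align*}
In the first line we split at $|X_s-z|=Ls^{1/\alpha}$ and used $P_sH_s\le Ch$. In the second we split at $|z-y|=Ls^{1/\alpha}$. There the expectation is at most $Cs^{\theta-d/\alpha}h_s(y)$ on the near part, and at most $p_D(2s,z,y)$ on the far part. For $L=s^{-\theta/(d+\alpha)}$, both bounds are at most $Cs^{\theta'}$ with $\theta'>0$.

Let $Z_s=A_s$ in the forward case and $Z_s=A_1-A_{(1-s)-}$ in the backward case. Summing over $s=2^{-i}t$ gives $\Q_0[|Z_t|\wedge1]\le Ct^{\theta'}$. By the Markov property, \eqref{e:free} and approximation from the right,
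$$
\Q_\sigma(|Z_t-Z_\sigma|>1)\le Ct^{\theta'}\qquad\hbox{for all stopping times }\sigma\le t .
$$
We now use the John-Nirenberg argument. Put $\sigma_0=0$ and $\sigma_{i+1}=\inf\{s>\sigma_i:|Z_s-Z_{\sigma_i}|>3\}$. On $\{\sigma_{i+1}\le t\}$, one of $|Z_t-Z_{\sigma_i}|$ and $|Z_t-Z_{\sigma_{i+1}}|$ exceeds 1. Hence $\Q_{\sigma_i}(\sigma_{i+1}\le t)\le2Ct^{\theta'}$, and
$$
\Q_0\big(|Z_t|>n(3+\|F\|_\infty)\big)\le(2Ct^{\theta'})^n .
$$
For small $t$ this gives $\Q_0[e^{Z_t}]\le C$. By \eqref{e:free} we also have $\Q_0(|Z_t|\le1,\ |Y_t-Y_0|\le t^{1/\alpha})\ge c$ for small $t$. So (b) and (c) hold, and Theorem \ref{t:1} applies. \qed

Suppose that $F$ is bounded and
\begin{equation}\label{e:sq}
\sup_{z\in D}\int_D\frac{F(z,w)^2}{|z-w|^{d+\alpha}}dw<\infty .
\end{equation}
The compensated sum $M^F$ of the jumps $F(X_{s-},X_s)$ then satisfies $\E_x(M^F_t)^2\le Ct$. So Theorem \ref{t:osc} applies to $M^F$, and also to
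$$
A_t=M_t^F-\int_0^t\!\!\int(e^F-1-F)(X_s,w)J(X_s,w)\,dw\,ds .
$$
Hence the Girsanov transform of $X$ with jump kernel $e^FJ$ again satisfies \eqref{e:hk}. Condition \eqref{e:sq} holds when $|F(z,w)|\le C(|z-w|^\beta\wedge1)$ with $\beta>\alpha/2$, whereas \cite[Proposition 4.2]{CKS} needs $\beta>\alpha$. For related results, see \cite{W2} on Girsanov transforms in $\bR^d$ and \cite{CY} on lower order perturbations of the Dirichlet fractional Laplacian.

\subsection{Potentials outside the Kato class}

Let $D=\bR^d$, $d>\alpha$ and $a>0$. Put
$$
V_n(z):=\frac an|z|^{-\alpha}{\bf 1}_{\{e^{-2n}<|z|<e^{-n}\}},\qquad V(z):=\sum_{n\ge1}V_n\big(z-(5n,0,\dots,0)\big).
$$
Here $g_1(x,z)\le C(|x-z|^{\alpha-d}\wedge|x-z|^{-d-\alpha})$. Splitting at $|x-z|=|z|/2$ shows that $\int|x-z|^{\alpha-d}V_n(z)dz\le Ca$. So $\nu=V\,dz$ satisfies \eqref{e:B}. For any ball $B$ and $t\le1$, symmetry gives
$$
\iint_{B\times B}g_t(y,z)V_n(y)V_n(z)dydz\le C\int_BV_n(y)\int_{|z|\le|y|}\frac{V_n(z)dz}{|y-z|^{d-\alpha}}dy\le\frac{Ca}n\int_BV_n(y)dy .
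$$
The left side is also at most $Ct\|V_n\|_\infty\int_BV_n$. A ball of radius at most 1 meets the support of at most one term of $V$, so \eqref{e:S} follows. By Theorem \ref{t:2}, every real multiple of $V$ is stable.

On the other hand, $\int g_t(0,z)V_n(z)dz\ge ca$ as soon as $e^{-n}\le t^{1/\alpha}$. Thus $V\notin{\bf K}_{\alpha,0}$, and for large $a$ it is not even of extended Kato class.

\end{document}
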